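\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf A Short Proof of Uniqueness for Conservation Laws with Discontinuous Gradient-Dependent Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar conservation law whose flux equals $f(u)$ where the solution increases and $g(u)$ where it decreases, with $f<g$. Bressan and Shen proved that a periodic, Liu admissible BV solution is a trajectory of the front tracking semigroup, provided that the function which switches between the two fluxes is continuous in space. We give a short proof of their theorem, based on a maximum principle for the primitives of two solutions. At almost every time, only two points need to be examined. No information is required on the intervals where the solution is constant, or on the regularity of semigroup trajectories.
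\end{abstract}

\section{Introduction}
\label{sec:1}

The subject of this note is the Cauchy problem
\begin{equation}\label{cl}
u_t+\bigl[\theta f(u)+(1-\theta)g(u)\bigr]_x~=~0,\qquad\qquad u(0,x)~=~\bar u(x),
\end{equation}
in which $\theta=1$ where $u_x>0$, and $\theta=0$ where $u_x<0$. This model is due to Amadori, Bressan and Shen \cite{ABS1,ABS2}. We work in the stable case:
\begin{itemize}
\item[{\bf (A1)}] {\it $f,g\in\mathcal C^2(\R)$, and $g-f\geq c_0$ for some constant $c_0>0$.}
\end{itemize}
Solutions are understood as in \cite{ABS2,BS}. Below, $[\,\cdot\,]_\pm$ are the positive and negative parts of a measure, and $\chi_E$ is the indicator of the set $E$.

\begin{definition}\label{def}
A BV function $u$ on $[0,T]\times\R$ is a {\bf weak solution} of \eqref{cl} if $t\mapsto u(t,\cdot)$ is continuous in $\LL^1_{loc}$, $u(0,\cdot)=\bar u$, and there is a measurable $\theta:[0,T]\times\R\to[0,1]$ for which the equation in \eqref{cl} holds in distributions and
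\begin{equation}\label{sign}
D_xu(t,\cdot)~=~\chi_{\{\theta=1\}}\bigl[D_xu(t,\cdot)\bigr]_+-\chi_{\{\theta=0\}}\bigl[D_xu(t,\cdot)\bigr]_-
\qquad\hbox{for a.e. }t.
\end{equation}
\end{definition}

At a time when \eqref{sign} holds, $u(t,\cdot)$ is nondecreasing on each open interval where $\theta>0$, and nonincreasing on each open interval where $\theta<1$. Moreover, $\theta=1$ at its upward jumps and $\theta=0$ at its downward jumps.

To state the admissibility condition, let a line $y=\lambda s$ cut the square $Q\doteq[-1,1]^2$ into the closed halves
\begin{equation}\label{Qpm}
Q^\pm~\doteq~\bigl\{(s,y)\in Q\,;~\pm(y-\lambda s)\geq0\bigr\}.
\end{equation}
The function $u$ has an {\bf approximate jump} at $(\tau,\xi)$, with speed $\lambda$ and states $u^-\neq u^+$, if
\begin{equation}\label{jump}
u(\tau+rs,\,\xi+ry)~\to~u^\pm\qquad\hbox{in }\LL^1(Q^\pm),\quad\hbox{as }r\to0+.
\end{equation}
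A weak solution is {\bf Liu admissible} \cite{Liu} if each of its approximate jumps satisfies
\begin{equation}\label{liu}
\frac{h(p)-h(u^-)}{p-u^-}~\geq~\frac{h(u^+)-h(u^-)}{u^+-u^-}
\qquad\hbox{for all $p$ strictly between $u^-$ and $u^+$},
\end{equation}
where $h=f$ if $u^-<u^+$, and $h=g$ if $u^->u^+$.

In \cite{ABS1}, front tracking and vanishing viscosity were shown to converge to the same $\LL^1$-contractive semigroup $S$. An example in that paper shows that a Liu admissible solution need not be a trajectory of $S$. Bressan and Shen \cite{BS} found the missing condition:
\begin{itemize}
\item[{\bf (A2)}] {\it $\theta(t,\cdot)$ is continuous for each $t>0$.}
\end{itemize}
Their proof follows the method of local comparison developed for hyperbolic systems \cite{Bbook,BDL}. It first determines the structure of the intervals where $0<\theta<1$. It then builds approximate solutions in four local configurations, and shows that $\|u(\tau+s)-S_su(\tau)\|_{\LL^1}=o(s)$ along a sequence $s\to0+$, for a.e.~$\tau$.

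Our aim is to obtain the same theorem from a maximum principle. Let $(u,\theta)$ and $(v,\eta)$ be two solutions, and let $W$ be a primitive of $u-v$. Formally, at a maximum of $W(t,\cdot)$ one has $u=v$, and hence
$$W_t~=~(\theta-\eta)\bigl(g(u)-f(u)\bigr).$$
If $\theta>\eta$ at this point, then (A2) forces $u$ to be nondecreasing and $v$ to be nonincreasing nearby, so that $W(t,\cdot)$ is locally convex. At a maximum, this can only happen if $W(t,\cdot)$ is locally constant. At all other maximum points we thus expect $W_t\leq0$. Liu's condition is what preserves this inequality when the maximum lies on a shock. The argument tolerates a small uniform change of the fluxes, so we can take $v$ to be a front tracking approximation. In this way we avoid the regularity properties of $S$ that are used in \cite{BS}.

Several ingredients are classical. Comparing primitives at a point of maximum is the basic idea of viscosity solutions \cite{CL}; for a single flux, its relation with entropy solutions and front tracking is developed in \cite{KR,AS}. The differentiation of a maximum in step {\bf 5} is a familiar device, see for example \cite{CE}. As in \cite{BS}, we restart the solution at a time $t_0>0$ and use the structure theorem for BV functions.

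Section~\ref{sec:2} recalls the definition of the semigroup and states the theorem, which is proved in Section~\ref{sec:3}. Background on conservation laws and on BV functions can be found in \cite{AFP,Bbook}.

\section{The uniqueness theorem}
\label{sec:2}

As in \cite{BS}, all functions $u,\theta$ have period $1$ in $x$. We write $\LL^1_{per}$ for the space of periodic, locally integrable functions. Norms and total variations refer to one period.

The semigroup is defined through the following approximations, see \cite[Section~2]{ABS1}. (They are described there on the line, and used in \cite{ABS1,BS} for periodic data as well.) For $\nu\geq1$, let $f_\nu<g_\nu$ be the piecewise affine interpolants of $f,g$ with nodes in $2^{-\nu}\mathbb Z$. Given a periodic BV function $\bar v$, one chooses piecewise constant data $v_\nu(0,\cdot)\to\bar v$ in $\LL^1_{per}$, with values in $2^{-\nu}\mathbb Z$, whose sup norms and total variations do not exceed those of $\bar v$. The {\bf front tracking approximation} $t\mapsto v_\nu(t,\cdot)\in\LL^1_{per}$ is continuous, and keeps these two bounds. It has finitely many restarting times, and between two of them it evolves by the following rules.
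\begin{itemize}
\item[(F1)] There are finitely many fronts $x_\alpha(t)<x_{\alpha+1}(t)$ per period. Each one satisfies the Rankine-Hugoniot and Liu conditions, for the flux $f_\nu$ if the jump is upward and for $g_\nu$ if it is downward. We set $\eta_\alpha=1$ in the first case, $\eta_\alpha=0$ in the second.
\item[(F2)] Between $x_\alpha$ and $x_{\alpha+1}$ the solution takes a value $\hat v_\alpha(t)$ independent of $x$. This value decreases at a local maximum, increases at a local minimum, and is constant otherwise, according to
\begin{equation}\label{ode}
\frac{d}{dt}\hat v_\alpha~=~\frac{\eta_{\alpha+1}-\eta_\alpha}{x_{\alpha+1}-x_\alpha}\,\bigl(g_\nu(\hat v_\alpha)-f_\nu(\hat v_\alpha)\bigr).
\end{equation}
A solution without fronts stays constant.
\end{itemize}
By \cite{ABS1}, the limit
\begin{equation}\label{S}
S_t\bar v~\doteq~\lim_{\nu\to\infty}v_\nu(t,\cdot)
\end{equation}
exists in $\LL^1_{per}$, and extends to a contractive semigroup on $\LL^1_{per}$ with continuous trajectories. We shall need no other fact about $S$. The following is Theorem~2.1 of \cite{BS}.

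\begin{theorem}[Bressan and Shen]\label{THM}
Assume {\bf (A1)}, and let $u$ be a Liu admissible weak solution of \eqref{cl}, with $\bar u\in\LL^1_{per}$. Suppose that
\begin{itemize}
\item[(i)] for each $t_0>0$, the total variations of $u(t,\cdot)$ and $\theta(t,\cdot)$ are bounded uniformly for $t\in[t_0,T]$;
\item[(ii)] $\theta$ satisfies {\bf (A2)}.
\end{itemize}
Then $u(t,\cdot)=S_t\bar u$ for all $t\in[0,T]$.
\end{theorem}

\section{Proof of Theorem \ref{THM}}
\label{sec:3}

The proof has six steps. The key inequality is established in step {\bf 4}.

\medskip
{\bf 1.} Fix $t_0\in\,]0,T[$ and $\nu\geq1$. Let $v=v_\nu$ be the front tracking approximation for the data $\bar v=u(t_0,\cdot)$, started at time $t_0$. Let $\eta(t,\cdot)$ be the continuous function which equals $\eta_\alpha$ at $x_\alpha(t)$ and is affine between consecutive fronts. At restarting times, or if there are no fronts, set $\eta=0$. On the strip $[t_0,T]\times\R$, consider the fluxes
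$$F~\doteq~\theta f(u)+(1-\theta)g(u),\qquad\qquad G~\doteq~\eta f_\nu(v)+(1-\eta)g_\nu(v).$$
Equation \eqref{ode} says that $v_t+G_x=0$ between the fronts. By (F1) and the continuity in time, this equation holds in distributions. Thus $(v,\eta)$ is an exact solution for the fluxes $f_\nu,g_\nu$. It satisfies (A2) and, except at the restarting times, \eqref{sign} and \eqref{liu}.

By (i) and the $\LL^1$ continuity, $u$ is bounded on the strip. Hence $|u|,|v|\leq R$ for some $R$ independent of $\nu$, and
$$\ve_\nu~\doteq~\max_{|p|\leq R}\,\max\bigl\{|f(p)-f_\nu(p)|,\ |g(p)-g_\nu(p)|\bigr\}~\to~0\qquad\hbox{as }\nu\to\infty.$$
The functions $u,v,F,G$ have bounded variation in $x$, uniformly in $t$. Since $u_t=-F_x$ and $v_t=-G_x$, the pair $(u,v)$ is locally BV as a function of $(t,x)$.

The two conservation laws provide Lipschitz functions $U,V$ on the strip such that
$$U_x=u,\quad U_t=-F,\qquad\qquad V_x=v,\quad V_t=-G.$$
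By continuity in time, $U(t,\cdot)$ and $V(t,\cdot)$ are primitives of $u(t,\cdot)$ and $v(t,\cdot)$ for every $t$. Set $W\doteq U-V$ and
\begin{equation}\label{M}
M(t)~\doteq~\max_{a\leq b\leq a+1}\int_a^b(u-v)(t,x)\,dx~=~\max_{a\leq b\leq a+1}\bigl[W(t,b)-W(t,a)\bigr].
\end{equation}
By periodicity one can take $a\in[0,1]$, so the maximum is attained. Since $W$ is Lipschitz, so is $M$. In steps {\bf 2}--{\bf 5} we show that
\begin{equation}\label{goal}
\dot M(\tau)~\leq~2\ve_\nu\qquad\hbox{for a.e. }\tau\in\,]t_0,T[\,.
\end{equation}

\medskip
{\bf 2.} Almost every $\tau\in\,]t_0,T[$ has the following properties.
\begin{itemize}
\item[(a)] $M$ is differentiable at $\tau$, and both solutions satisfy \eqref{sign} and \eqref{liu} at time $\tau$.
\item[(b)] For every $\xi$ there are states $u^\pm,v^\pm$, not necessarily distinct, and a line through the origin cutting $Q$ into closed halves $Q^\pm$, such that
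$$(u,v)(\tau+rs,\,\xi+ry)~\to~(u^\pm,v^\pm)\qquad\hbox{in }\LL^1(Q^\pm),\quad\hbox{as }r\to0+.$$
\item[(c)] For every $\xi$,
$$(\theta,\eta)(\tau+rs,\,\xi+ry)~\to~(\theta,\eta)(\tau,\xi)\qquad\hbox{in }\LL^1(Q),\quad\hbox{as }r\to0+.$$
\end{itemize}
Property (a) is clear. For (b), recall the structure theorem \cite[Theorem~3.78]{AFP}: outside a set of zero one-dimensional Hausdorff measure, a vector valued BV function of two variables has at each point either an approximate limit, or two one-sided approximate limits across a line. We apply it to the pair $(u,v)$. The exceptional set projects onto a null set of times.

For (c), take a dense sequence $(\phi_j)$ in the space of continuous periodic functions. Almost every $\tau$ is a Lebesgue point of all the bounded measurable functions $t\mapsto\|\theta(t,\cdot)-\phi_j\|_\infty$. For such $\tau$, the triangle inequality and (A2) give
$$\limsup_{r\to0+}\,\frac1{2r}\int_{\tau-r}^{\tau+r}\|\theta(t,\cdot)-\theta(\tau,\cdot)\|_\infty\,dt~\leq~2\inf_j\|\theta(\tau,\cdot)-\phi_j\|_\infty~=~0.$$
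Since $\theta(\tau,\cdot)$ is continuous, this proves (c) for $\theta$. The same argument applies to $\eta$.

From now on, $\tau$ is a fixed time satisfying (a)--(c).

\medskip
{\bf 3.} Given any point $\xi$, we compute $U$ and $V$ to first order at $(\tau,\xi)$. Write $\theta_0=\theta(\tau,\xi)$, $\eta_0=\eta(\tau,\xi)$, and
$$h~\doteq~\theta_0f+(1-\theta_0)g,\qquad\qquad k~\doteq~\eta_0f_\nu+(1-\eta_0)g_\nu\,.$$
The rescaled functions $U_r(s,y)\doteq r^{-1}\bigl[U(\tau+rs,\xi+ry)-U(\tau,\xi)\bigr]$ are uniformly Lipschitz and vanish at the origin. By (b) and (c), their gradients converge to $\bigl(-h(u^\pm),u^\pm\bigr)$ in $\LL^1(Q^\pm)$. By Ascoli's theorem, and by the same argument for $V$,
\begin{equation}\label{blow}
U_r(s,y)\,\to\,u^\pm y-h(u^\pm)s,\qquad V_r(s,y)\,\to\,v^\pm y-k(v^\pm)s,\qquad\hbox{uniformly on }Q^\pm.
\end{equation}
The formulas with the two signs must agree on the dividing line. If this line is $\{s=0\}$, it follows that $u^+=u^-$ and $v^+=v^-$, and then any other line serves equally well. We can thus assume that $Q^\pm$ have the form \eqref{Qpm}, for some speed $\lambda=\lambda(\xi)$.

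Taking $s=0$ in \eqref{blow}, we find $u^\pm=u(\tau,\xi\pm)$ and $v^\pm=v(\tau,\xi\pm)$. Taking $y=\lambda s$, we find that the numbers
\begin{equation}\label{AB}
A~\doteq~h(u^\pm)-\lambda u^\pm,\qquad\qquad B~\doteq~k(v^\pm)-\lambda v^\pm
\end{equation}
do not depend on the sign, and that $W$ has the two-sided derivative
\begin{equation}\label{D}
D(\xi)~\doteq~\frac d{dt}W\bigl(t,\,\xi+\lambda(t-\tau)\bigr)\Big|_{t=\tau}~=~B-A.
\end{equation}
By \eqref{sign}, $h=f$ if $u^-<u^+$, and $h=g$ if $u^->u^+$. In both cases the right hand side of \eqref{liu} equals $\lambda$, by \eqref{AB}. The same applies to $v$ and $k$. Liu's condition, for a downward jump of $u$ and an upward jump of $v$, therefore gives
\begin{equation}\label{chord}
\begin{aligned}
u^+\leq p\leq u^-\quad&\Longrightarrow\quad h(p)-\lambda p~\leq~A,\\
v^-\leq p\leq v^+\quad&\Longrightarrow\quad k(p)-\lambda p~\geq~B.
\end{aligned}
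\end{equation}
When $p$ is an endpoint, and in particular when there is no jump, these follow from \eqref{AB}.

\medskip
{\bf 4.} Assume that $W(\tau,\cdot)$ is not constant on any neighborhood of $\xi$. We claim that
\begin{equation}\label{key}
\begin{aligned}
D(\xi)&~\leq~\ve_\nu&&\quad\hbox{if $W(\tau,\cdot)$ has a local maximum at $\xi$},\\
D(\xi)&~\geq~-\ve_\nu&&\quad\hbox{if $W(\tau,\cdot)$ has a local minimum at $\xi$}.
\end{aligned}
\end{equation}
Let $\xi$ be a local maximum. First of all,
\begin{equation}\label{order}
\theta_0~\leq~\eta_0\,.
\end{equation}
Otherwise, by continuity, $\theta(\tau,\cdot)>0$ and $\eta(\tau,\cdot)<1$ on an open interval containing $\xi$. By \eqref{sign}, $(u-v)(\tau,\cdot)$ is nondecreasing on this interval, so $W(\tau,\cdot)$ is convex there. But a convex function is constant near an interior local maximum, contrary to our assumption.

Next, the signs of the one-sided derivatives of $W(\tau,\cdot)$ at $\xi$ give $v^-\leq u^-$ and $u^+\leq v^+$. Choose
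$$p~\doteq~\min\{u^-,v^+\},$$
and use \eqref{AB} and \eqref{chord}.
\begin{itemize}
\item If $p=u^-$, then $v^-\leq p\leq v^+$. Hence $A=h(p)-\lambda p$ and $B\leq k(p)-\lambda p$.
\item If $p=v^+$, then $u^+\leq p\leq u^-$. Hence $A\geq h(p)-\lambda p$ and $B=k(p)-\lambda p$.
\end{itemize}
In either case, since $|p|\leq R$ and $f\leq g$, from \eqref{order} we obtain
$$D(\xi)~=~B-A~\leq~k(p)-h(p)~\leq~\ve_\nu+(\theta_0-\eta_0)\bigl(g(p)-f(p)\bigr)~\leq~\ve_\nu\,.$$
This is the first inequality in \eqref{key}. The second follows by exchanging $(u,\theta,f,g)$ with $(v,\eta,f_\nu,g_\nu)$, which reverses the signs of $W$ and $D$. The exchange is allowed because (a)--(c) and (A2) hold for both solutions, and $f_\nu\leq g_\nu$.

\medskip
{\bf 5.} We can now prove \eqref{goal}. Among the intervals $[a,b]$ which achieve the maximum in \eqref{M} at time $\tau$, choose a shortest one. It exists by compactness.

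If $b-a\in\{0,1\}$, then $\int_a^b(u-v)\,dx$ does not depend on time, because the integral of each solution over a period is conserved. Hence $M(t)\geq M(\tau)$ for all $t\in[t_0,T]$, and $\dot M(\tau)=0$.

If $0<b-a<1$, each endpoint can be moved slightly in both directions. Therefore $W(\tau,\cdot)$ has a local maximum at $b$ and a local minimum at $a$. It is not constant near either point, since otherwise the interval could be shortened. For $t$ close to $\tau$ we have
$$M(t)~\geq~W\bigl(t,\,b+\lambda(b)(t-\tau)\bigr)-W\bigl(t,\,a+\lambda(a)(t-\tau)\bigr),$$
with equality at $t=\tau$. Both sides are differentiable at $\tau$, so their derivatives coincide. By \eqref{D} and \eqref{key},
$$\dot M(\tau)~=~D(b)-D(a)~\leq~2\ve_\nu\,.$$

\medskip
{\bf 6.} Integrating \eqref{goal}, for $t\in[t_0,T]$ and $a\leq b\leq a+1$ we get
$$\int_a^b(u-v_\nu)(t,x)\,dx~\leq~M(t)~\leq~\bigl\|u(t_0)-v_\nu(t_0)\bigr\|_{\LL^1_{per}}+2\ve_\nu T.$$
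The right hand side tends to zero as $\nu\to\infty$. By \eqref{S}, the function $u(t)-S_{t-t_0}u(t_0)$ has a nonpositive integral over every such interval, hence it is nonpositive a.e. Its integral over a period is zero, by conservation. Therefore $u(t)=S_{t-t_0}u(t_0)$. Since $S$ is contractive,
$$\bigl\|u(t)-S_t\bar u\bigr\|_{\LL^1_{per}}~\leq~\bigl\|u(t_0)-S_{t_0}\bar u\bigr\|_{\LL^1_{per}}\qquad\hbox{whenever }0<t_0<t\leq T.$$
As $t_0\to0$, both $u(t_0)$ and $S_{t_0}\bar u$ converge to $\bar u$. This proves the theorem. \qed

\begin{remark}
The bound on the total variation of $\theta$ served only to check that $u$ is BV in $(t,x)$. When this is known, the bound can be dropped from Theorem~\ref{THM}. We also note that steps {\bf 2}--{\bf 5} never use the fact that $v$ is piecewise constant. They apply, with $\ve_\nu$ replaced by $0$, to any two solutions as in the theorem, and show that $M$ is nonincreasing. Uniqueness within this class thus follows without reference to the semigroup.
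\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aaibid and A.~Sayah, A direct proof of the equivalence between the entropy solutions of conservation laws and viscosity solutions of Hamilton-Jacobi equations in one-space variable, {\it J. Inequal. Pure Appl. Math.} {\bf 7} (2006), no.~2, Article 64.

\bibitem{ABS1} D.~Amadori, A.~Bressan and W.~Shen, Conservation laws with discontinuous gradient-dependent flux: the stable case, arXiv:2411.10443.

\bibitem{ABS2} D.~Amadori, A.~Bressan and W.~Shen, Conservation laws with discontinuous gradient-dependent flux: the unstable case, arXiv:2411.13444.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Bbook} A.~Bressan, {\it Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

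\bibitem{BDL} A.~Bressan and C.~De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, {\it Arch. Ration. Mech. Anal.} {\bf 247} (2023), Article 106.

\bibitem{BS} A.~Bressan and W.~Shen, A uniqueness condition for conservation laws with discontinuous gradient-dependent flux, arXiv:2603.10214.

\bibitem{CE} A.~Constantin and J.~Escher, Wave breaking for nonlinear nonlocal shallow water equations, {\it Acta Math.} {\bf 181} (1998), 229--243.

\bibitem{CL} M.~G.~Crandall and P.-L.~Lions, Viscosity solutions of Hamilton-Jacobi equations, {\it Trans. Amer. Math. Soc.} {\bf 277} (1983), 1--42.

\bibitem{KR} K.~H.~Karlsen and N.~H.~Risebro, A note on front tracking and the equivalence between viscosity solutions of Hamilton-Jacobi equations and entropy solutions of scalar conservation laws, {\it Nonlinear Anal.} {\bf 50} (2002), 455--469.

\bibitem{Liu} T.-P.~Liu, The entropy condition and the admissibility of shocks, {\it J. Math. Anal. Appl.} {\bf 53} (1976), 78--88.

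\end{thebibliography}

\end{document}
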